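\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\vf}{\varphi}

\begin{document}

\title[Lipschitz functions via convex functions]{Differentiability of Lipschitz functions via differentiability of convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space whose dual ball is weakly Stegall in the weak$^*$ topology. We prove that each locally Lipschitz real function on an open subset of $X$ is G\^ateaux (equivalently, Hadamard) differentiable on a dense set, and that its derivatives satisfy the mean value estimate. This extends the theorem of Preiss, which needs a smooth norm or the Asplund property, to all spaces of Stegall's class. In particular, it covers spaces with a Lipschitz G\^ateaux smooth bump and subspaces of Asplund generated spaces. It also applies to a space which is not weak Asplund. As consequences we obtain dense Hadamard differentiability of pointwise Lipschitz functions and of cone-monotone functions.
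\end{abstract}

\maketitle

\section{Introduction}

A real Lipschitz function on a separable Banach space is G\^ateaux differentiable outside a null set (see \cite[Chapter 6]{BL}). For nonseparable spaces, the basic existence result is due to Preiss \cite{Pr}. If $X$ is an Asplund space, or has an equivalent G\^ateaux smooth norm, then each locally Lipschitz $f:X\to\R$ is G\^ateaux differentiable on a dense set. In the first case it is even Fr\'echet differentiable on a dense set. The G\^ateaux conclusion passes at once to any space which contains a dense continuous linear image of such an $X$.

For Fr\'echet derivatives this is a complete answer, since the Asplund property is necessary already for convex functions. For G\^ateaux derivatives a gap remains between convex and Lipschitz functions. Continuous convex functions are known to be densely G\^ateaux differentiable under each of the following assumptions (see \cite{Fa}, \cite{Mo}, and Section 2 for definitions):
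\begin{itemize}
\item[(A)] $X$ has a Lipschitz G\^ateaux smooth bump function;
\item[(B)] the dual ball $B_{X^*}$ is weak$^*$ fragmentable;
\item[(C)] $B_{X^*}$ belongs to Stegall's class;
\item[(D)] $B_{X^*}$ is weakly Stegall.
\end{itemize}
Each of them implies the next one, and a G\^ateaux smooth norm gives (A). So the problem arises whether the theorem of Preiss holds under these assumptions. The proof in \cite{Pr} differentiates a norm, and the later proofs in \cite{LP} and \cite{LPT} work in spaces with separable dual. To our knowledge, the problem was open under each of (A)--(D), and even for subspaces of Asplund generated spaces, which satisfy (B). For these subspaces the closest result is that of Fabian and Preiss \cite{FP}: at a generic point, a Lipschitz function has an intermediate derivative, that is, a functional lying between its lower and upper directional derivatives.

We solve the problem under the weakest assumption (D). We prove (Theorem \ref{main}) that in this case each locally Lipschitz function is G\^ateaux differentiable on a dense set, and that the mean value estimate holds for its derivatives. Together with an example of Moors and Somasundaram \cite{MS2}, this shows that dense differentiability of all Lipschitz functions does not imply that the space is weak Asplund (Corollary \ref{notwa}).

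One step of our proof resembles the device by which Zaj\'\i\v{c}ek \cite[Proposition 3.1]{Za} passes from an estimate in one cone to an estimate in all directions. Suppose that $f$ has a wrong increment between $x$ and a nearby point $y$. Step back from $x$ in a fixed direction by a large multiple of $\|y-x\|$. From the new position, $x$ and $y$ are seen in almost the same direction, so the wrong increment can be detected inside a narrow cone. In \cite{Za} this yields a hole in an exceptional set. Here a similar step yields a point with a larger directional derivative.

The result of this step is Proposition \ref{second}, on which the whole proof rests. Let $g(w)$ be the supremum, over the points of a ball, of a suitably penalized lower derivative of $f$ in the direction $w$. We show that $g$ is \emph{convex} for $w$ in a small ball. Moreover, the second differences of $g$ bound the failure of differentiability of $f$ at the points where the supremum is almost attained. Repeating the maximization on smaller and smaller balls, we get a tree of convex functions. Their approximate subgradients define an usco mapping on the space of branches, and (D) provides a branch which ends at a point of differentiability.

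Several tools are borrowed. The maximization of directional derivatives along broken lines, and the quadratic penalty justified by a maximal inequality, come from \cite{Pr} and \cite{LPT}. Successive small changes of direction are used in \cite{Pr} and \cite{LP}. The new point is that the convexity of $g$ can replace the smoothness of a norm.

We also apply Theorem \ref{main} to pointwise Lipschitz and to cone-monotone functions (Corollaries \ref{pointwise} and \ref{cone}). We do not decide whether the theorem holds in every weak Asplund space (see Remark \ref{open}).

\section{Preliminaries}

All Banach spaces are real and nontrivial. We write $B(x,r)$ for open balls. The closed dual unit ball $B_{X^*}$ always carries the weak$^*$ topology. For $t\in\R$ we put $t^+:=\max(t,0)$ and $t^-:=\max(-t,0)$.

Let $f$ be a real function on an open set $G\subset X$ and let $x\in G$. A functional $x^*\in X^*$ is the \emph{Hadamard derivative} of $f$ at $x$ if
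$$\frac{f(x+t_nv_n)-f(x)}{t_n}\to x^*(v)\quad\text{whenever}\quad v_n\to v\ \text{ and }\ t_n\to0+.$$
If this is required only for constant sequences $v_n=v$, we get the \emph{G\^ateaux derivative}. In both cases we write $f'(x)=x^*$. Clearly,
\begin{equation}\label{gh}
\text{the two notions coincide if $f$ is locally Lipschitz.}
\end{equation}
We call $f$ \emph{Lipschitz at $x$} if $|f(y)-f(x)|=O(\|y-x\|)$ as $y\to x$.

The space $X$ is \emph{weak Asplund} (resp.\ a \emph{G\^ateaux differentiability space}) if each continuous convex function on $X$ is G\^ateaux differentiable on a residual (resp.\ dense) set. It is \emph{Asplund generated} if it contains a dense continuous linear image of an Asplund space.

An \emph{usco} is an upper semicontinuous set-valued mapping with nonempty compact values. It is \emph{minimal} if its graph does not properly contain the graph of another usco with the same domain. By Zorn's lemma, each usco into a Hausdorff space contains a minimal one (see \cite[Chapter 3]{Fa}).

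\begin{definition}
A Hausdorff space $K$ is \emph{weakly Stegall} if each minimal usco from a nonempty complete metric space into $K$ is single-valued at some point. If this holds with all nonempty Baire spaces as domains, then $K$ belongs to \emph{Stegall's class} (see \cite{MS1}).
\end{definition}

A topological space is \emph{fragmentable} if there is a metric on it for which each nonempty subset has nonempty relatively open subsets of arbitrarily small diameter. The following known facts are needed only for examples.
\begin{itemize}
\item[(F1)] Fragmentable spaces belong to Stegall's class. If $B_{X^*}$ belongs to Stegall's class, then $X$ is weak Asplund (see \cite[Chapters 3 and 5]{Fa}).
\item[(F2)] The ball $B_{X^*}$ is fragmentable if $X$ has a Lipschitz G\^ateaux smooth bump \cite{Fo}, if $X$ is a closed subspace of an Asplund generated space (see \cite[Chapter 5]{Fa}), or if $X=C(K)$ with $K$ a fragmentable compact space \cite{Ri}.
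\item[(F3)] There is a Banach space $X$ which is not weak Asplund and for which $B_{X^*}$ is weakly Stegall (\cite{MS2}, see also \cite{Mo}).
\end{itemize}

We use the Hardy--Littlewood inequality in the following form. If $0\le\vf\in L^2(\R)$, then
\begin{equation}\label{hl}
\int_\R (M\vf)^2\le 8\int_\R\vf^2,\quad\text{where}\quad M\vf(\xi):=\sup_{t\ne\xi}\frac1{t-\xi}\int_\xi^t\vf .
\end{equation}
Indeed, each of the two one-sided maximal operators has norm at most $2$ on $L^2(\R)$ (see \cite[Theorem 21.76]{HS}).

The next lemma is a one-sided variant of the mean value lemmas in \cite{Pr} and \cite{LPT}.

\begin{lemma}\label{one}
Let $0<s<R$ and let $h:[-R,R]\to\R$ be a $4$-Lipschitz function with $h<0$ on $[-R,-s]$ and $h>0$ on $[s,R]$. Then there are $\xi\in(-s,s)\setminus\{0\}$ and $\mu\ge0$ such that $h'(\xi)$ exists,
$$h'(\xi)-\frac{\mu^2}{64}\ge\frac{|h(0)|}{4s},\quad\text{and}\quad \frac{h(t)-h(\xi)}{t-\xi}\ge-\mu\ \text{ for }\ t\in[-R,R]\setminus\{\xi\}.$$
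\end{lemma}

\begin{proof}
Define $\tilde h:\R\to\R$ by $\tilde h:=h$ on $[-s,s]$ and
\begin{align*}
\tilde h(t)&:=\max\bigl(h(s)-4(t-s),\,0\bigr)&&\text{for } t>s,\\
\tilde h(t)&:=\min\bigl(h(-s)+4(-s-t),\,0\bigr)&&\text{for } t<-s.
\end{align*}
Then $\tilde h$ is $4$-Lipschitz, has compact support, and is nonincreasing on $(-\infty,-s]$ and on $[s,\infty)$. Put $\vf:=(\tilde h')^-$ and $I:=\int_{-s}^s(h')^+$. Since $\int_\R\tilde h'=0$, we have $\int_\R\vf=I$. Since $h(-s)<0<h(s)$, we have $I>|h(0)|$.

As $\vf\le4$, inequality \eqref{hl} gives $\int_\R(M\vf)^2\le32I$. Hence
$$\int_{-s}^s\Bigl((h')^+-\frac{(M\vf)^2}{64}\Bigr)\ge\frac I2 .$$
So there is $\xi\in(-s,s)\setminus\{0\}$ at which $h'$ exists and the integrand is at least $I/(4s)$. In particular, $h'(\xi)>0$, and the first inequality holds with $\mu:=M\vf(\xi)$.

Finally, $\tilde h\le h$ on $[s,R]$ and $\tilde h\ge h$ on $[-R,-s]$. Therefore
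$$\frac{h(t)-h(\xi)}{t-\xi}\ge\frac{\tilde h(t)-\tilde h(\xi)}{t-\xi}\ge-\mu\quad\text{for }t\in[-R,R]\setminus\{\xi\}.\qedhere$$
\end{proof}

\section{Results}

Up to and including Proposition \ref{core}, $X$ is a Banach space and $f:X\to\R$ is a fixed $1$-Lipschitz function. For $y,w\in X$ and $t\neq0$ put
$$q(y,w,t):=\frac{f(y+tw)-f(y)}t,\qquad D(y,w):=\liminf_{t\to0}q(y,w,t),$$
where $t$ tends to $0$ from both sides. We have $|q(y,w,t)|\le\|w\|$ and
\begin{equation}\label{qlip}
|q(y,w,t)-q(y',w',t)|\le\|w-w'\|+\frac{2\|y-y'\|}{|t|}.
\end{equation}
In particular, $D(y,\cdot)$ is $1$-Lipschitz.

\begin{definition}
A \emph{frame} $S$ consists of $x_S,u_S\in X$ and positive numbers $\eta_S\le1/10$, $r_S\le1$, $\rho_S$ such that $\|u_S\|+\eta_S\le3/2$ and
$$q(x_S,u_S,t)\ge b_S\quad\text{for }0<|t|\le r_S,$$
where $a_S:=D(x_S,u_S)$ and $b_S:=a_S-5\eta_S$. With a frame we associate the balls
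$$U_S:=B(x_S,\rho_S),\qquad V_S:=B(u_S,\eta_S),\qquad W_S:=B(u_S,\eta_S^2)$$
and the functions
\begin{gather*}
\theta_S(y):=\sup_{0<|t|\le r_S}\bigl(b_S-q(y,u_S,t)\bigr)^+,\qquad F_S(y,w):=D(y,w)-\frac{\theta_S(y)^2}{64},\\
g_S(w):=\sup_{y\in U_S}F_S(y,w).
\end{gather*}
\end{definition}

The function $\theta_S$ is lower semicontinuous, $0\le\theta_S\le3$, and $\theta_S(x_S)=0$. The function $g_S$ is finite and $1$-Lipschitz on $X$. Taking $y=x_S$, we get
\begin{equation}\label{glow}
g_S(w)\ge a_S-\|w-u_S\|\quad\text{for }w\in X.
\end{equation}

\begin{proposition}\label{second}
Let $S$ be a frame and let $w,z\in X$ satisfy $w+z,\,w-z\in V_S$. Put $m:=\frac12\bigl(g_S(w+z)-g_S(w-z)\bigr)$. If $y\in U_S$ and $F_S(y,w)>g_S(w)-\eta_S$, then
\begin{equation}\label{key}
\frac{g_S(w+z)+g_S(w-z)}2\ge F_S(y,w)+\frac14\limsup_{s\to0+}|q(y,z,s)-m|.
\end{equation}
In particular, $g_S$ is convex on $V_S$.
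\end{proposition}

\begin{proof}
We omit the index $S$. Note that $w\in V$ and $|m|\le\|z\|<\eta$. By \eqref{glow},
$$D(y,w)\ge F(y,w)>a-2\eta=b+3\eta.$$
Fix $\alpha$ with $b+3\eta<\alpha<D(y,w)$; then $|\alpha|\le2$. Choose $R>0$ such that $q(y,w,t)>\alpha$ for $0<|t|\le R$.

Consider any $s\in(0,R/2)$ with $B(y,2s)\subset U$. For $t\in[-R,R]$ put
\begin{gather*}
\gamma(t):=y+tw+(s-|t|)^+z,\qquad \ell(t):=\alpha t+(s-|t|)^+m,\\
h(t):=f(\gamma(t))-f(y)-\ell(t).
\end{gather*}
Thus $\gamma$ leaves the line $y+\R w$ at $y-sw$, passes through $y+sz$, and returns to the line at $y+sw$. Its velocities $w$ and $w\pm z$ have norm less than $3/2$, so $h$ is $4$-Lipschitz. For $s\le|t|\le R$, the number $h(t)=t\,(q(y,w,t)-\alpha)$ has the sign of $t$. Also, $h(0)=s\,(q(y,z,s)-m)$.

Take $\xi$ and $\mu$ from Lemma \ref{one} and put $y':=\gamma(\xi)$. Then $\|y'-y\|<2s$, so $y'\in U$. Let $\sigma:=1$ if $\xi<0$ and $\sigma:=-1$ if $\xi>0$. Near $\xi$, both $\gamma$ and $\ell$ are affine, with derivatives $w+\sigma z$ and $\alpha+\sigma m$. Hence
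\begin{equation}\label{der}
D(y',w+\sigma z)=h'(\xi)+\alpha+\sigma m .
\end{equation}

Next we estimate $\theta(y')$. If $0<|t|\le R/2$, then
$$\|\gamma(\xi+t)-y'-tu\|\le|t|\,(\|w-u\|+\|z\|)\le2\eta|t|,$$
and therefore
\begin{align*}
q(y',u,t)&\ge\frac{h(\xi+t)-h(\xi)}t+\frac{\ell(\xi+t)-\ell(\xi)}t-2\eta\\
&\ge-\mu+\alpha-|m|-2\eta\ \ge\ b-\mu .
\end{align*}
If $R/2<|t|\le r$, then \eqref{qlip} gives $q(y',u,t)\ge q(y,u,t)-8s/R$. Consequently,
\begin{equation}\label{theta}
\theta(y')^2\le\mu^2+\bigl(\theta(y)+8s/R\bigr)^2 .
\end{equation}

By the choice of $m$, we have $g(w+\sigma z)-\sigma m=\frac12\bigl(g(w+z)+g(w-z)\bigr)$ for both signs $\sigma$. So \eqref{der}, \eqref{theta} and Lemma \ref{one} give
\begin{align*}
\frac{g(w+z)+g(w-z)}2&\ge F(y',w+\sigma z)-\sigma m\\
&\ge\alpha+\frac14|q(y,z,s)-m|-\frac{(\theta(y)+8s/R)^2}{64}.
\end{align*}
Taking the upper limit as $s\to0+$, and then letting $\alpha\to D(y,w)$, we obtain \eqref{key}.

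Since $F(y,w)$ can be arbitrarily close to $g(w)$, inequality \eqref{key} shows that $g$ is midpoint convex on $V$. Being continuous, it is convex there.
\end{proof}

\begin{definition}\label{succ}
A frame $T$ is a \emph{successor} of a frame $S$ if
\begin{enumerate}
\item[(a)] $\|u_T-u_S\|+2\eta_T\le\eta_S^2$,
\item[(b)] $\overline{U_T}\subset U_S$ and $\rho_T\le r_T\eta_T^2$,
\item[(c)] $F_S(x_T,u_T)>g_S(u_T)-\eta_T^2$.
\end{enumerate}
In this case we put
$$A(S,T):=\{y^*\in B_{X^*}:\ y^*(w-u_T)\le g_S(w)-g_S(u_T)+\eta_T\ \text{ for all }w\in V_S\}.$$
A \emph{chain} is a sequence $(S_k)_{k\ge0}$ of frames in which each $S_{k+1}$ is a successor of $S_k$.
\end{definition}

Condition (a) implies that
\begin{equation}\label{nest}
\eta_T\le\eta_S^2/2\le\eta_S/20\quad\text{and}\quad W_T\subset V_T\subset B(u_T,2\eta_T)\subset W_S .
\end{equation}

\begin{lemma}\label{step}
Let $S$ be a frame.
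\begin{enumerate}
\item[(i)] For each $w\in W_S$ and each sufficiently small $\eta>0$ there is a successor $T$ of $S$ with $u_T=w$ and $\eta_T=\eta$.
\item[(ii)] If $T$ is a successor of $S$, then for all $y\in U_T$ and $w\in X$,
\begin{equation}\label{comp}
F_S(y,w)-g_S(u_T)\ge F_T(y,w)-a_T-2\eta_T^2 .
\end{equation}
\item[(iii)] If $T$ is a successor of $S$, then $A(S,T)$ is nonempty and compact. If moreover $T'$ is a successor of $T$, then $A(T,T')\subset A(S,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For small $\eta$, condition (a) holds, and it implies $\|u_T\|+\eta_T\le3/2$. Choose $x_T\in U_S$ satisfying (c). Since $b_T<D(x_T,u_T)$, there is $r_T$ as required in the definition of a frame. Finally, choose $\rho_T$ so small that (b) holds.

(ii) By (c) and \eqref{glow}, we have $a_T\ge F_S(x_T,u_T)>a_S-\eta_S^2-\eta_T^2$. Using \eqref{nest}, we get
$$b_T>a_S-\eta_S^2-6\eta_T\ge a_S-4\eta_S^2\ge b_S+\eta_S^2\ge b_S+\|u_T-u_S\|.$$
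Let $y\in U_T$ and $0<|t|\le r_S$. If $|t|\le r_T$, then \eqref{qlip} gives
$$b_S-q(y,u_S,t)\le b_T-q(y,u_T,t)\le\theta_T(y).$$
If $|t|>r_T$, then \eqref{qlip} and (b) give $b_S-q(y,u_S,t)\le\theta_S(x_T)+2\eta_T^2$. Since $\theta_S\le3$, it follows that
$$\frac{\theta_S(y)^2}{64}\le\frac{\theta_T(y)^2}{64}+\frac{\theta_S(x_T)^2}{64}+\eta_T^2 .$$
By (c),
$$\frac{\theta_S(x_T)^2}{64}=a_T-F_S(x_T,u_T)<a_T-g_S(u_T)+\eta_T^2 .$$
The last two inequalities imply \eqref{comp}.

(iii) The set $A(S,T)$ is weak$^*$ closed. By Proposition \ref{second}, $g_S$ is convex and $1$-Lipschitz on $V_S$. So it has a subgradient at $u_T$, and this subgradient belongs to $A(S,T)$.

Let $y^*\in A(T,T')$. For $w\in V_T$ we obtain
\begin{align*}
y^*(w-u_T)&\le y^*(w-u_{T'})+\eta_T^2\le g_T(w)-g_T(u_{T'})+\eta_{T'}+\eta_T^2\\
&\le g_T(w)-a_T+3\eta_T^2\le g_S(w)-g_S(u_T)+5\eta_T^2 .
\end{align*}
Here the third inequality follows from \eqref{glow} and \eqref{nest}, and the last one by taking the supremum over $y\in U_T$ in \eqref{comp}.

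Now let $w\in V_S$ and $\lambda:=\eta_T/(2\eta_S)\in(0,1)$. Then $u_T+\lambda(w-u_T)\in V_T$. We apply the above estimate to this point and use the convexity of $g_S$ on $V_S$. This gives
$$y^*(w-u_T)\le g_S(w)-g_S(u_T)+5\eta_T^2/\lambda .$$
Since $5\eta_T^2/\lambda=10\eta_S\eta_T\le\eta_T$, we have $y^*\in A(S,T)$.
\end{proof}

When dealing with a chain $(S_k)$, we write $k$ instead of $S_k$ in indices.

\begin{lemma}\label{limit}
Let $(S_k)$ be a chain. Then the limits $x:=\lim x_k$ and $u:=\lim u_k$ exist, $D(x,u)\ge a_0-2\eta_0^2$, and for each $k$ we have
$$x\in U_k,\qquad\|u-u_k\|\le\eta_k^2,\qquad F_k(x,u)\ge g_k(u)-5\eta_{k+1}^2 .$$
\end{lemma}

\begin{proof}
By (b) and \eqref{nest}, the limits exist, $x\in U_k$ and $\|u-u_k\|\le\eta_k^2$. We claim that
\begin{align}
F_k(x_n,u_n)&\ge a_k-2\eta_k^2&&\text{for }k\le n,\label{ind1}\\
F_k(x_n,u_n)&\ge g_k(u_{k+1})-4\eta_{k+1}^2&&\text{for }k<n.\label{ind2}
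\end{align}
Fix $n$ and use downward induction on $k$. For $k=n$, \eqref{ind1} holds because $F_n(x_n,u_n)=a_n$. If \eqref{ind1} holds for $k+1$, then \eqref{comp} gives \eqref{ind2} for $k$. By \eqref{glow} and \eqref{nest}, this in turn gives \eqref{ind1} for $k$. The claim is proved.

Inequality \eqref{ind1} says that
$$a_n-\theta_k(x_n)^2/64\ge a_k-2\eta_k^2\quad\text{for }k\le n.$$
So the bounded sequence $(a_n)$ satisfies $\liminf a_n\ge\limsup a_k$, and hence it has a limit $a$. Since $\theta_k$ is lower semicontinuous, we get $\theta_k(x)^2/64\le a-a_k+2\eta_k^2$. Thus $\theta_k(x)\to0$. By the definition of $\theta_k$,
$$D(x,u)\ge D(x,u_k)-\eta_k^2\ge b_k-\theta_k(x)-\eta_k^2 ,$$
and the right-hand side tends to $a$. So $D(x,u)\ge a\ge a_0-2\eta_0^2$.

Using lower semicontinuity once more, together with \eqref{ind2}, we conclude that
$$F_k(x,u)\ge\limsup_{n\to\infty}F_k(x_n,u_n)\ge g_k(u_{k+1})-4\eta_{k+1}^2\ge g_k(u)-5\eta_{k+1}^2 .\qedhere$$
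\end{proof}

So far nothing has been assumed about $X$. The assumption is used only to choose a chain.

\begin{proposition}\label{core}
Suppose that $B_{X^*}$ is weakly Stegall. Let $x_0,u_0\in X$, $\|u_0\|=1$ and $\ep>0$. Then $f$ is G\^ateaux differentiable at some $x\in B(x_0,\ep)$ with $f'(x)(u_0)>D(x_0,u_0)-\ep$.
\end{proposition}

\begin{proof}
Choose a frame $S_0$ with the given $x_0$ and $u_0$, with $\rho_0=\ep$ and with $3\eta_0^2<\ep$. Let $P$ be the set of all chains which start with $S_0$. By Lemma \ref{step}(i), each finite sequence of consecutive successors extends to a chain. In particular, $P\neq\emptyset$. Define the distance of two different chains as $2^{-k}$, where $k$ is the first index at which they differ. Then $P$ is a complete metric space.

For $\omega=(S_k)\in P$ put
$$\Phi(\omega):=\bigcap_{k\ge0}A(S_k,S_{k+1}).$$
By Lemma \ref{step}(iii), this is a decreasing intersection of nonempty compact sets, so it is nonempty and compact. If an open set contains $\Phi(\omega)$, then it contains some $A(S_k,S_{k+1})$. Hence it contains $\Phi(\omega')$ for all $\omega'$ which agree with $\omega$ up to the index $k+1$. Thus $\Phi$ is an usco from $P$ into $B_{X^*}$.

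Let $\Phi_0\subset\Phi$ be a minimal usco. By the assumption, there are $\omega=(S_k)\in P$ and $x^*\in B_{X^*}$ with $\Phi_0(\omega)=\{x^*\}$. Let $x$ and $u$ be the limits from Lemma \ref{limit} for this chain. We will show that $f'(x)=x^*$.

Fix $v\in X$ with $\|v\|\le1$, and fix $\beta>0$. Since $\Phi_0$ is upper semicontinuous at $\omega$, there is $k_0$ such that
\begin{equation}\label{usc}
|y^*(v)-x^*(v)|<\beta
\end{equation}
whenever $y^*\in\Phi_0(\omega')$ and $\omega'\in P$ agrees with $\omega$ up to the index $k_0$. Let $k\ge k_0$. We claim that
\begin{equation}\label{flat}
|g_k(w+tv)-g_k(w)-t\,x^*(v)|\le\beta|t|\quad\text{whenever }w,\ w+tv\in W_k .
\end{equation}
Indeed, for small $\eta>0$ take a successor $T$ of $S_k$ with $u_T=w$ and $\eta_T=\eta$. Extend $(S_0,\dots,S_k,T)$ to a chain $\omega'$, and choose $y^*\in\Phi_0(\omega')\subset A(S_k,T)$. By \eqref{usc},
$$g_k(w+tv)-g_k(w)\ge t\,y^*(v)-\eta\ge t\,x^*(v)-\beta|t|-\eta .$$
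Letting $\eta\to0$, we get one half of \eqref{flat}. The other half follows by interchanging $w$ and $w+tv$.

Now put $z:=\eta_{k+1}v$. By Lemma \ref{limit} and \eqref{nest}, the points $u$ and $u\pm z$ lie in $B(u_{k+1},2\eta_{k+1})\subset W_k$. Also, $x\in U_k$ and
$$F_k(x,u)\ge g_k(u)-5\eta_{k+1}^2>g_k(u)-\eta_k .$$
So Proposition \ref{second} applies with $S=S_k$, $y=x$ and $w=u$. By \eqref{flat}, the number $m$ from that proposition satisfies $|m-x^*(z)|\le\beta\eta_{k+1}$, and
$$\frac{g_k(u+z)+g_k(u-z)}2-F_k(x,u)\le\beta\eta_{k+1}+5\eta_{k+1}^2 .$$
Hence \eqref{key} gives
$$\limsup_{s\to0+}|q(x,z,s)-x^*(z)|\le5\beta\eta_{k+1}+20\eta_{k+1}^2 .$$
Since $q(x,z,s)=\eta_{k+1}\,q(x,v,\eta_{k+1}s)$, this means that
$$\limsup_{s\to0+}|q(x,v,s)-x^*(v)|\le5\beta+20\eta_{k+1}.$$
Letting $k\to\infty$ and then $\beta\to0$, we see that $x^*$ is the G\^ateaux derivative of $f$ at $x$.

Finally, $x\in U_0=B(x_0,\ep)$, and by Lemma \ref{limit},
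$$x^*(u_0)\ge x^*(u)-\eta_0^2=D(x,u)-\eta_0^2\ge a_0-3\eta_0^2>D(x_0,u_0)-\ep.\qedhere$$
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a Banach space such that $B_{X^*}$ is weakly Stegall. Let $G\subset X$ be open and let $f:G\to\R$ be locally Lipschitz. Then $f$ is Hadamard differentiable at the points of a dense subset of $G$.

Moreover, for each segment $[a,b]\subset G$ with $a\ne b$ and each $\ep>0$ there is a point $x\in G$ of Hadamard differentiability such that
$$\operatorname{dist}(x,[a,b])<\ep\quad\text{and}\quad f'(x)(b-a)>f(b)-f(a)-\ep .$$
\end{theorem}

\begin{proof}
The first assertion follows from the second one, applied to short segments. To prove the second one, note that $f$ is Lipschitz on $[a,b]$. So there is an inner point $x_0$ of this segment at which the two-sided derivative of $f$ in the direction $b-a$ exists and is at least $f(b)-f(a)$.

Choose $L>0$ and $\delta\in(0,\ep)$ such that $B(x_0,\delta)\subset G$, $f$ is $L$-Lipschitz on $B(x_0,\delta)$, and $L\delta\|b-a\|<\ep$. Extend the restriction of $f/L$ to this ball to a $1$-Lipschitz function on $X$. Apply Proposition \ref{core} to the extension, with $u_0:=(b-a)/\|b-a\|$ and with $\delta$ in place of $\ep$. By \eqref{gh}, the resulting point $x$ has the required properties.
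\end{proof}

Combining Theorem \ref{main} with (F1) and (F2), we get the following.

\begin{corollary}\label{classes}
The conclusion of Theorem \ref{main} holds whenever $B_{X^*}$ belongs to Stegall's class. In particular, it holds in each of the following cases:
\begin{enumerate}
\item[(i)] $X$ has a Lipschitz G\^ateaux smooth bump;
\item[(ii)] $X$ is a closed subspace of an Asplund generated space;
\item[(iii)] $X=C(K)$, where $K$ is a fragmentable compact space.
\end{enumerate}
\end{corollary}

Similarly, (F3) gives the next result.

\begin{corollary}\label{notwa}
There is a Banach space which is not weak Asplund, although each locally Lipschitz real function on it is Hadamard differentiable on a dense set.
\end{corollary}

\begin{remark}
The results recalled in the first paragraph of the Introduction cannot reach such a space. Indeed, let $Y$ be Asplund or have a G\^ateaux smooth norm, and let $J:Y\to X$ be a bounded operator with dense range. Then $J^*$ embeds $B_{X^*}$ homeomorphically into a multiple of $B_{Y^*}$. So $B_{X^*}$ is fragmentable by (F2), and $X$ is weak Asplund by (F1).
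\end{remark}

We turn to functions which need not be locally Lipschitz. For the separable theory of the two classes below, see \cite{Du}, \cite{Pr2} and \cite{Za}.

\begin{corollary}\label{pointwise}
Let $B_{X^*}$ be weakly Stegall, let $G\subset X$ be open and let $f:G\to\R$. If the set of points at which $f$ is Lipschitz is of the second category, then $f$ is Hadamard differentiable at some point. If this set is residual in $G$, then $f$ is Hadamard differentiable on a dense subset of $G$.
\end{corollary}

\begin{proof}
The set in question is the union of the sets
$$E_k:=\{x\in G:\ |f(y)-f(x)|\le k\|y-x\|\ \text{ for all }y\in G\cap B(x,1/k)\},\quad k\in\N.$$
So some $E_k$ is dense in an open ball $B\subset G$ of diameter less than $1/k$. For $y,y'\in B$ and $x\in E_k\cap B$ we have $|f(y)-f(y')|\le k\|y-x\|+k\|y'-x\|$. Letting $x\to y$, we see that $f$ is $k$-Lipschitz on $B$, and Theorem \ref{main} applies. The second assertion follows by restricting $f$ to open subsets of $G$.
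\end{proof}

The last corollary uses the mean value estimate. Its proof follows the known method of viewing the graph of a cone-monotone function as a Lipschitz graph (cf.\ \cite{Pr2}).

\begin{corollary}\label{cone}
Let $B_{X^*}$ be weakly Stegall and let $C\subset X$ be a convex cone with nonempty interior. Suppose that $f:X\to\R$ satisfies $f(x+c)\ge f(x)$ for all $x\in X$ and $c\in C$. Then $f$ is Hadamard differentiable on a dense set.
\end{corollary}

\begin{proof}
Choose a unit vector $e$ and $\delta>0$ with $\overline{B(e,\delta)}\subset C$. Choose $e^*\in X^*$ with $e^*(e)=1$, and put $Y:=\ker e^*$. It suffices to consider $\vf:=f+e^*$. For $y,y'\in Y$ we have
\begin{equation}\label{mon}
\vf(y'+t'e)\ge\vf(y+te)+t'-t\quad\text{whenever }t'-t\ge\|y'-y\|/\delta .
\end{equation}
So we can define $\psi:X\to\R$ by
$$\psi(y+se):=\inf\{t\in\R:\ \vf(y+te)>s\},\qquad y\in Y,\ s\in\R .$$
Then $\psi$ is nondecreasing in $s$, $\psi(y+\vf(y+te)e)=t$, and
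\begin{equation}\label{inv}
\vf(y+te)>s\ \text{ if }t>\psi(y+se),\qquad\vf(y+te)\le s\ \text{ if }t<\psi(y+se).
\end{equation}
By \eqref{mon}, we have $\psi(y'+s'e)\le\psi(y+se)+\|y'-y\|/\delta+|s'-s|$. Hence $\psi$ is Lipschitz, and so is the mapping $H(y+se):=y+\psi(y+se)e$.

Let $x_0=y_0+t_0e$ with $y_0\in Y$, and let $\beta>0$. Put $p_\pm:=y_0+\vf(x_0\pm\beta e)e$. Then $\psi(p_\pm)=t_0\pm\beta$, and $H$ maps $[p_-,p_+]$ into $\overline{B(x_0,\beta)}$. By Theorem \ref{main}, there is $p=y+se$ (with $y\in Y$) such that $x:=H(p)\in B(x_0,2\beta)$ and $\psi$ has a Hadamard derivative $p^*$ at $p$ with $p^*(e)>0$. Define $x^*\in X^*$ by
$$x^*(z+\tau e):=\frac{\tau-p^*(z)}{p^*(e)},\qquad z\in Y,\ \tau\in\R .$$

Let $v_n=z_n+\tau_ne\to v=z+\tau e$, where $z_n,z\in Y$. Let $t_n\to0+$ and $\ep>0$. Then
$$\psi\bigl(p+t_n(z_n+(x^*(v)\pm\ep)e)\bigr)=\psi(p)+t_n\bigl(\tau\pm\ep p^*(e)\bigr)+o(t_n).$$
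For large $n$, the number $\psi(p)+t_n\tau_n$ lies strictly between these two values of $\psi$. So \eqref{inv} gives
$$s+t_n(x^*(v)-\ep)<\vf(x+t_nv_n)\le s+t_n(x^*(v)+\ep).$$
The choice $v_n=0$ shows that $\vf(x)=s$. Thus $x^*$ is the Hadamard derivative of $\vf$ at $x$.
\end{proof}

\begin{remark}\label{open}
Some assumption on $X$ is necessary in Theorem \ref{main}, since its conclusion implies that $X$ is a G\^ateaux differentiability space. For example, the norm of $\ell_1(\Gamma)$ is nowhere G\^ateaux differentiable if $\Gamma$ is uncountable. We do not know whether the conclusion holds in every G\^ateaux differentiability space, or at least in every weak Asplund space. Corollary \ref{classes} does not settle the latter question: Kalenda \cite{Ka} showed that, consistently relative to a measurable cardinal, there is a weak Asplund space whose dual is not in Stegall's class.
\end{remark}

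\end{document}
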